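# Constraints on Non-Newtonian Gravity from the Comparison of Neutron Charge Radius Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Yukawa-type correction to Newtonian gravity, of strength $\alpha_G$ and range $\lambda$, imitates the neutron–electron interaction in neutron scattering. We calculate how it shifts the published determinations of the neutron charge radius and find that the shifts differ strongly between methods. The agreement of these determinations gives, at 95% confidence, $|\alpha_G|\lambda^2<420\,\mathrm{m^2}$ for $0.5\,\mathrm{nm}\le\lambda\le10\,\mathrm{nm}$, and $|\alpha_G|\lambda^2<1.5\times10^3\,\mathrm{m^2}$ down to $\lambda=10$ pm. No model of lattice dynamics is needed. The best existing laboratory constraint on $|\alpha_G|$, reconstructed from its published inputs, is strengthened by a factor of 1.5 in the nanometer range. The gain grows to 3.5 at 20 pm and to about 9 at 10 pm. No gain is claimed if only an attractive force is admitted.

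## 1. Introduction

Newton's law has never been checked at distances of a few nanometers, where gravity is hidden under electromagnetic forces. Extra dimensions and the exchange of light bosons could both modify it there [1,2]. The modification is usually written as

$$V(r)=-\frac{Gm_1m_2}{r}\left(1+\alpha_G e^{-r/\lambda}\right).\tag{1}$$

Mostepanenko [3] showed that the Casimir force measurements available in 2003 strengthened the constraints on $|\alpha_G|$ by up to several thousand times, for ranges from 1.5 nm upward. Later Casimir and isoelectronic experiments improved on these results above 10 nm [4–6].

At shorter ranges the lead has passed to neutrons. Leeb and Schmiedmayer [7] proposed comparing the forward scattering length with the one found from the total cross section. Pokotilovski [8] used the energy dependence of the cross section of lead. Nesvizhevsky, Pignol and Protasov [9] developed the comparison of Ref. [7] and obtained a constraint equivalent to $\alpha_G\lambda^2<1.1\times10^4\,\mathrm{m^2}$. They were limited by the neutron–electron scattering length $b_{ne}$. They tried to fix it from electron scattering, but finally assigned it an uncertainty of almost 50% because the values then available disagreed.

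Scattering on noble gases gave stronger results [10,11]. The strongest laboratory constraint from 10 pm to 10 nm [12] now comes from the pendellösung experiment of Heacock et al. on silicon [13].

Two developments make it worthwhile to return to the older method. The neutron charge radius, which is proportional to $b_{ne}$, has been found to 6–7% without scattering neutrons [14,15]. The pendellösung experiment has also supplied a value with a quite different sensitivity to new forces. We therefore treat every determination of the radius as a measurement of one true radius plus a calculable Yukawa shift.

A projection of this kind was recently used by Kurmangaliyeva et al. [16] for two-particle exchange between neutrons and electrons. That work does not constrain the potential (1). It also does not use forward scattering, the pendellösung result or Refs. [14,15], which provide our sensitivity.

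The shift is derived in Sec. 2. In Sec. 3 it is calculated for silicon, and the existing constraint is reconstructed. Section 4 treats lead and bismuth, and Sec. 5 the determinations that are only weakly affected. The new constraints are obtained in Sec. 6 and discussed in Sec. 7. We put $\hbar=c=1$.

## 2. Origin of the shift in the measured charge radius

Consider a neutron and an atom of mass $Am_u$, where $m_u$ is the atomic mass unit. The Fourier transform of the Yukawa term in Eq. (1) is $-4\pi\alpha_G Gm_nAm_u\lambda^2/(1+q^2\lambda^2)$. Multiplying by $m_n/2\pi$ gives its contribution to the bound scattering length in the Born approximation. Adding the nuclear and neutron–electron terms [17], we have

$$b(q)=b(0)-Zb_{ne}\,[1-f(q)]+\kappa A\,\xi\,s(q),\tag{2}$$

$$\xi=\alpha_G\lambda^2,\qquad s(q)=\frac{q^2\lambda^2}{1+q^2\lambda^2},\qquad \kappa=2Gm_n^2m_u=5.59\times10^{-8}\ \mathrm{fm/m^2}.$$

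Here $f$ is the atomic form factor, normalized to $f(0)=1$. The Born parameter $\kappa A|\xi|/\lambda$ is below $10^{-5}$ for the values of $\xi$ obtained below. The last term of Eq. (2) is at most $2\times10^{-3}$ of $b$, so we work to first order in $\xi$.

Except for silicon, we use the standard approximation [8,17]

$$f(q)=\left(1+3q^2/q_0^2\right)^{-1/2},\qquad q_0=1.9\,Z^{1/3}\ \text{Å}^{-1}.\tag{3}$$

The mean square charge radius of the neutron is $r^2=(86.34\,\mathrm{fm})\,b_{ne}$.

To first order, experiment $i$ finds $b_{ne}$ by applying to $b(q)$ a linear functional $L_i$ that vanishes on constants, and dividing by $-ZL_i[1-f]$. In the presence of the Yukawa term it therefore reports

$$r_i^2=r^2-c_i\,\xi,\qquad c_i=4.83\times10^{-6}\,\frac{A}{Z}\,\frac{L_i[s]}{L_i[1-f]}\ \ \frac{\mathrm{fm^2}}{\mathrm{m^2}}.\tag{4}$$

From now on the responses $c_i$ are given in units of $10^{-6}\,\mathrm{fm^2/m^2}$.

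The inputs are collected in Table 1. For K, T and N we use the values listed by the Particle Data Group [18]. Statistical and systematic errors are added in quadrature. The asymmetric error of Ref. [14] is replaced by its larger side.

**Table 1.** Determinations of the neutron charge radius.

| Label | Method | $r_i^2$ ($10^{-3}\,\mathrm{fm^2}$) |
|---|---|---|
| K | Pb and Bi, forward scattering and total cross section [19] | $-114\pm3$ |
| Si | Pendellösung in silicon [13] | $-110.1\pm8.9$ |
| T | Energy dependence of transmission [20]: Pb, $-115\pm3.6$; Bi, $-124\pm5.8$ | $-117.5\pm3.1$ |
| N | Scattering asymmetry in noble gases [21] | $-115\pm3$ |
| E | H–D isotope shift [14], $-105\pm6$; electron scattering [15], $-110\pm8$ | $-106.8\pm4.8$ |

## 3. Constraints following from the pendellösung experiment with silicon

In Ref. [13] the quantities $Y_j=\ln[b(Q_j)/b(0)]$ were measured for the (111), (220) and (400) reflections. The momentum transfers are $Q_j=(2.004,\ 3.272,\ 4.628)\,\text{Å}^{-1}$, and the errors of $Y_j$ are $(5.16,\ 7.11,\ 10.0)\times10^{-5}$. Including the Debye–Waller parameter $B$, Eq. (2) gives

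$$Y_j=-Bx_j-\frac{b_{ne}}{b(0)}\,z_j+\frac{\kappa A\xi}{b(0)}\,s_j .\tag{5}$$

Here $s_j=s(Q_j)$, $A=28.09$ and $b(0)=4.1507$ fm. The other coefficients are

$$x_j=\frac{Q_j^2}{16\pi^2}=(0.02543,\ 0.06781,\ 0.13561)\,\text{Å}^{-2},\qquad z_j=Z[1-f(Q_j)]=(3.27,\ 5.34,\ 6.54),$$

with $z_j$ taken from x-ray data [22].

A weighted least-squares fit of the first two terms yields the estimators

$$-b_{ne}/b(0)=0.3698\,Y_1+0.1180\,Y_2-0.1283\,Y_3,$$

$$B=(20.48\,Y_1+3.08\,Y_2-12.75\,Y_3)\ \text{Å}^2 .$$

They have errors of $0.0088\,\mathrm{fm^2}$ in $r^2$ and $0.0017\,\text{Å}^2$ in $B$, with correlation $-0.94$. The published result is $r_{\rm Si}^2=-0.1101(89)\,\mathrm{fm^2}$ and $B_{\rm Si}=0.4761(17)\,\text{Å}^2$, with correlation $-0.94$. The linear model thus reproduces the published covariance.

Applying the estimators to the last term of Eq. (5), we find the response of the radius and the shift $B_{\rm Si}-B=d\,\xi$:

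$$c_{\rm Si}=50.1\,s_1+16.0\,s_2-17.4\,s_3,\tag{6}$$

$$d=(7.75\,s_1+1.16\,s_2-4.82\,s_3)\times10^{-6}\ \text{Å}^2/\mathrm{m^2}.$$

The response $c_{\rm Si}$ tends to 48.7 at large $\lambda$. It collapses below 50 pm, because there $s_j$ is nearly proportional to $x_j$.

The constraint of Ref. [13] was published as a curve. We have not digitized it. Instead we reconstruct it from the published numbers by the procedure described there, which compares the fit with two external values:

- $B=0.4725(17)\,\text{Å}^2$, from a Born–von Kármán lattice model;
- $r^2=-0.1161(22)\,\mathrm{fm^2}$, the 2018 average of Ref. [18].

The differences from these values are $\Delta=(0.0036\,\text{Å}^2,\ 0.0060\,\mathrm{fm^2})$. Their covariance $C$ is the sum of the fitted and external covariances. With $u=(d,-c_{\rm Si})$,

$$\xi_{\rm ref}=\frac{u^TC^{-1}\Delta}{u^TC^{-1}u}\ \pm\ \left(u^TC^{-1}u\right)^{-1/2}.\tag{7}$$

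In the nanometer range this gives $\xi_{\rm ref}=-275\pm173\,\mathrm{m^2}$, and hence $|\xi|<610\,\mathrm{m^2}$ at 95% confidence. Other ranges are listed in Table 3. The single residual degree of freedom of the silicon fit is not used here or below.

Both external values have weaknesses. The authors of Ref. [13] note that the lattice model fitted the phonon data with a reduced $\chi^2$ of 33.5, and that its error may be too small.

In addition, 36% of the weight of the average radius comes from measurements of the type discussed in the next section. That average therefore has a response of at least 4.4, which exceeds $c_{\rm Si}$ at 10 and 20 pm. Equation (7) ignores this shift. We nevertheless take it at face value as the benchmark.

## 4. Response of the Koester et al. experiment with lead and bismuth

Reference [19] combines $b(0)$, measured with a gravity refractometer [23], with total cross sections at 1.26 eV and higher energies. A cross section at wave number $k$ measures the angular average of $b(q)$. The averages of $s$ and $f$ are

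$$\bar s=1-\frac{\ln(1+y)}{y},\quad y=4k^2\lambda^2;\qquad \bar f=\frac{2}{1+v},\quad v=\sqrt{1+12k^2/q_0^2}.\tag{8}$$

We model the published value as a mean, with positive weights, of the values obtained at the separate energies. The ratio in Eq. (4) is then a mean of $\bar s/(1-\bar f)$.

This ratio is at least unity for $\lambda\ge10$ pm. At $\lambda=10$ pm and 1.26 eV one has $k=24.5\,\text{Å}^{-1}$ and $y=24$, so that $1-\bar s=0.134$ while $\bar f=0.176$. With increasing $k$ the product $k\bar f$ grows, whereas $k(1-\bar s)$ falls for $y>4$. Finally, $1-\bar s$ falls with increasing $\lambda$. Since $A/Z\approx2.52$ for both elements,

$$c_{\rm K}\ge12.2\qquad(\lambda\ge10\ \mathrm{pm}).\tag{9}$$

Unlike $c_{\rm Si}$, this response survives in the picometer range.

We must check that the refractometer measures the whole forward amplitude. The Yukawa potential of a liquid filling $z>0$ is a step of height $U$ plus the surface term $-\tfrac12U\,\mathrm{sgn}(z)\,e^{-|z|/\lambda}$. The threshold of total reflection depends only on the step.

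Above the threshold, let $p$ and $p'$ be the normal wave numbers outside and inside the liquid, and let $t=2p/(p+p')$. To first order in $U$, the step changes the modulus of the reflection amplitude by $m_nUt^2/(2pp')$. The surface term changes it by

$$-\frac{m_nU t^2p'\lambda^2}{p}\left(\frac1{1+4p^2\lambda^2}+\frac1{1+4p'^2\lambda^2}\right).\tag{10}$$

The second change is at most $4p'^2\lambda^2$ times the first.

The critical wave number is about $0.06\,\mathrm{nm^{-1}}$. On the steep part of the reflection edge, where the reflectivity exceeds one half, $p'$ is at most about $0.01\,\mathrm{nm^{-1}}$. The correction to Eq. (9) is thus at most about 4% for $\lambda\le10$ nm. It changes the final constraint by 1%, which we absorb by rounding outward.

The value K can be checked with a cross section from another laboratory. Transmission above 50 eV gave a zero-energy free-atom cross section of $11.258(5)$ b for lead [24]. Subtracting 0.003 b of incoherent scattering and converting to a bound atom gives $b=9.5099(21)$ fm. The forward value is $9.4017(20)$ fm [23].

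The difference, $0.1082(29)$ fm, corresponds to $r^2=-0.114(3)\,\mathrm{fm^2}$ if a residual form factor of at most 3% is neglected. This agrees with K. We do not add it to the fit, since the two share $b(0)$.

## 5. Determinations that are weakly affected by the Yukawa force

For the remaining entries of Table 1 we need only upper bounds on the response.

**Transmission (T).** Reference [20] uses the energy dependence of transmission above 0.08 eV and has no forward point. As in Ref. [16], we model its result as a regression on $\bar f$ with a free constant. A least-squares slope is a convex combination of chord slopes, so the ratio in Eq. (4) cannot exceed the maximum of

$$\frac{d\bar s}{d(1-\bar f)}=\frac{y^{-1}\ln(1+y)-(1+y)^{-1}}{(v-1)/[v(v+1)]}.\tag{11}$$

The denominator multiplied by $k$ increases with $k$. The numerator multiplied by $k$ decreases for $y>14$. Hence for $\lambda\ge50$ pm the maximum lies at the lowest energy, where $k=6.18\,\text{Å}^{-1}$. It equals 0.416, 0.156, 0.052 and 0.011 at $\lambda=50$, 100, 200 and 500 pm. Multiplying by 12.2 gives the bounds on $c_{\rm T}$ in Table 2. We omit T below 50 pm.

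**Noble gases (N).** Reference [21] compares the scattering of thermal neutrons through $45^\circ$ and $135^\circ$. For the corresponding momentum transfers,

$$s(q_2)-s(q_1)<\frac{q_1^{-2}-q_2^{-2}}{\lambda^2}=\frac{\sqrt2}{k^2\lambda^2}.$$

A Maxwellian density distribution has $\langle k^{-2}\rangle=2/k_T^2$, with $k_T=3.5\,\text{Å}^{-1}$. A flux distribution gives half of this. The thermal average of the left side is therefore below $0.23\,\text{Å}^2/\lambda^2$.

By Eq. (3), the thermal average of $f(q_1)-f(q_2)$ is about 0.28 for neon through xenon, and we use 0.25. With $A/Z\le2.44$ we obtain

$$c_{\rm N}<12\,(100\,\mathrm{pm}/\lambda)^2 .\tag{12}$$

We use N only for $\lambda\ge200$ pm.

**Electromagnetic determinations (E).** The momentum transfers of Ref. [15] are far above $1/\lambda$. In Ref. [14], a Yukawa force between the electron and the neutron would imitate a change of the squared radius. Comparing the volume integrals of the two potentials, this change is at most about $6Gm_em_n|\xi|/e^2$, with $e^2=1/137$. It corresponds to $c_{\rm E}\lesssim0.003$, and we set $c_{\rm E}=0$.

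## 6. Constraints following from the comparison of all determinations

Some responses are known only through bounds. The following statement shows that this is sufficient.

*Let the values $r_i^2$ have means given by Eq. (4) and independent Gaussian errors of variance $1/w_i$. Choose numbers $c_i^*$ and put*

$$\bar c=\frac{\sum w_ic_i^*}{\sum w_i},\qquad S=\sum w_i(c_i^*-\bar c)^2,\qquad \hat\xi=-\frac1S\sum w_i(c_i^*-\bar c)\,r_i^2 .\tag{13}$$

*Suppose that $c_i\ge c_i^*$ whenever $c_i^*>\bar c$, and $c_i\le c_i^*$ whenever $c_i^*<\bar c$. Then the smallest interval containing zero and $\hat\xi\pm1.96\,S^{-1/2}$ covers $\xi$ with probability at least 95%.*

To prove this, note that $\sum w_i(c_i^*-\bar c)=0$, so the true radius drops out of $\hat\xi$. The estimator has variance $1/S$ and mean $\theta\xi$, where

$$\theta=1+\frac1S\sum w_i(c_i^*-\bar c)(c_i-c_i^*)\ge1 .$$

Thus $\theta\xi$ lies within $\hat\xi\pm1.96\,S^{-1/2}$ with probability 95%. Since $\xi$ lies between zero and $\theta\xi$, the statement follows.

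We take $c_{\rm K}^*=12.2$ and $c_{\rm E}^*=0$. The other values are given in Table 2. In every row $c_{\rm K}^*>\bar c$, while $c^*_{\rm T}$, $c^*_{\rm N}$ and $c^*_{\rm E}$ lie below $\bar c$. The conditions are therefore satisfied. The last row uses the bounds at 0.5 nm, which remain valid at larger $\lambda$.

**Table 2.** Responses and fitted values. A dash means that the determination is omitted.

| $\lambda$ | $c_{\rm Si}^*$ | $c_{\rm T}^*$ | $c_{\rm N}^*$ | $\bar c$ | $\hat\xi$ (m²) | 95% interval for $\xi$ (m²) |
|---|---|---|---|---|---|---|
| 10 pm | 0.41 | – | – | 8.14 | $536\pm428$ | $(-310,\ 1380)$ |
| 20 pm | 3.7 | – | – | 8.39 | $577\pm450$ | $(-310,\ 1460)$ |
| 30 pm | 9.7 | – | – | 8.84 | $584\pm463$ | $(-330,\ 1500)$ |
| 50 pm | 22.1 | 5.1 | – | 7.96 | $89\pm350$ | $(-600,\ 780)$ |
| 100 pm | 38.1 | 1.9 | – | 7.46 | $-62\pm223$ | $(-500,\ 380)$ |
| 200 pm | 45.6 | 0.64 | 3.0 | 6.07 | $-81\pm183$ | $(-450,\ 280)$ |
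| 0.5–10 nm | 48.2 | 0.14 | 0.48 | 5.28 | $-83\pm169$ | $(-420,\ 260)$ |

As an example we work through the last row, with radii in $10^{-3}\,\mathrm{fm^2}$ and $\xi$ in $10^3\,\mathrm{m^2}$. In the order K, Si, T, N, E,

$$w_i=(0.1111,\ 0.0126,\ 0.1063,\ 0.1111,\ 0.0434),$$

$$w_i(c_i^*-\bar c)=(0.768,\ 0.542,\ -0.547,\ -0.534,\ -0.229).$$

Hence $S=35.2$ and $\hat\xi=-2.91/35.2=-0.083$. The seven individual measurements give $\chi^2=5.5$ for five degrees of freedom. We obtain

$$|\alpha_G|<4.2\times10^{20}\left(\frac{1\,\mathrm{nm}}{\lambda}\right)^2,\qquad 0.5\,\mathrm{nm}\le\lambda\le10\,\mathrm{nm}.\tag{14}$$

Table 3 compares the results with the benchmark of Sec. 3.

**Table 3.** Constraints at 95% confidence. The limit on $|\xi|$ is the larger absolute endpoint of the interval.

| $\lambda$ | New limit on $\lvert\alpha_G\rvert$ | New limit on $\lvert\xi\rvert$ (m²) | $\xi_{\rm ref}$ (m²) | Earlier limit on $\lvert\xi\rvert$ (m²) | Gain |
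|---|---|---|---|---|---|
| 10 pm | $1.4\times10^{25}$ | 1380 | $-9200\pm3600$ | 13000 [9] | 9 |
| 20 pm | $3.7\times10^{24}$ | 1460 | $-2880\pm1140$ | 5100 | 3.5 |
| 30 pm | $1.7\times10^{24}$ | 1500 | $-1450\pm630$ | 2680 | 1.8 |
| 50 pm | $3.1\times10^{23}$ | 780 | $-670\pm340$ | 1340 | 1.7 |
| 100 pm | $5.0\times10^{22}$ | 500 | $-367\pm215$ | 790 | 1.6 |
| 200 pm | $1.1\times10^{22}$ | 450 | $-297\pm184$ | 660 | 1.5 |
| 0.5–10 nm | Eq. (14) | 420 | $-275\pm173$ | 610 | 1.5 |

At 10 pm the limit of Ref. [9] is stronger than Eq. (7) and is used instead. The limit of Ref. [8], also published only as a curve, becomes competitive near this range and may reduce the gain in the first row. We make no claim below 10 pm.

We checked the dependence on the inputs as follows. All intervals are in m².

1. **The Dubna value.** The result $-0.134(9)\,\mathrm{fm^2}$ [25] disagrees with K, and the disagreement between these groups led to the large error adopted in Ref. [9]. We add it with the response (9) and enlarge all errors by $\sqrt{\chi^2/\mathrm{d.o.f.}}\approx1.3$. The interval becomes $(-470,\ 400)$ in the nanometer range and $(-340,\ 1740)$ at 10 pm.
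2. **The lattice model.** Adding its value of $B$, with the shift $d\,\xi$ and the published correlation, gives $(-510,\ 120)$ and $(-120,\ 1520)$, respectively.
3. **Without K.** The nanometer interval is $(-470,\ 280)$.
4. **Without silicon.** The nanometer interval is $(-640,\ 540)$. Lead and bismuth thus confirm the pendellösung constraint independently, at almost the same strength.
5. **The bounds of Sec. 5.** If both were too small by a factor of two, the limits would weaken by 24% at 50 pm, by at most 6% at 100–200 pm, and by 1% in the nanometer range.

## 7. Conclusions and discussion

The agreement among determinations of the neutron charge radius constrains Yukawa-type corrections to Newtonian gravity over three decades of interaction range. The result rests on the published values and errors of Table 1, treated as independent, and on the models of the measurements stated in Secs. 3–5.

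Equation (14) can be compared with the crossed-cylinder constraint reviewed in Ref. [3]. The force formula and parameters given there yield $|\xi|<1.2\times10^3$, $2.6\times10^4$ and $6\times10^9\,\mathrm{m^2}$ at $\lambda=10$, 5 and 1.5 nm. Our limit is stronger by factors of 3, 60 and $10^7$. Most of this progress is due to the silicon data [13]. The part that is new here is the last column of Table 3.

That gain has two different origins. Below about 40 pm the precision itself improves, by a factor of 8 at 10 pm and 2.5 at 20 pm, because the heavy nuclei remain sensitive where silicon does not. For a repulsive force the limit at 10–30 pm becomes stronger by a factor of 8 or more.

At larger ranges the gain is modest. The standard error is nearly the same as in Eq. (7), but it is reached without the doubtful lattice model, and the central value is closer to zero. If the lattice value is kept, the gain in the nanometer range is 1.2.

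The result falls short in three respects.

- **Attraction.** If $\alpha_G\ge0$ is imposed in advance, the negative central value of Eq. (7) gives a one-sided limit of about $160\,\mathrm{m^2}$ in the nanometer range, below our $260\,\mathrm{m^2}$. That limit depends on the lattice model, but we do not improve on it.
- **Longer ranges.** The interval obtained without K stays valid beyond 10 nm and meets the Casimir-pressure constraint [4] near 20 nm. At larger $\lambda$ the force measurements [4–6] remain stronger.
- **Astrophysics.** For an elementary scalar that can be freely emitted from neutron stars, cooling gives $\alpha_G\lesssim3\times10^{10}$ [26]. Our constraints are far weaker. They are laboratory bounds on the static potential and assume nothing about its mediator.

Below 40 pm the dominant error is that of the radius found without neutron scattering. A better deuteron structure calculation would therefore strengthen these constraints with no new neutron experiment. In the nanometer range, progress requires pendellösung measurements on heavier crystals [13] or more precise forward scattering lengths of lead and bismuth.
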